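# Bogoliubov's Quasiaverages and the Mermin–Wagner Theorem for a Film on an Infinite Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mermin–Wagner theorem forbids the breaking of a continuous symmetry in a plane or a slab of finite thickness. A metallic film, however, usually rests on a three-dimensional metal and exchanges spin and charge with it. We extend the theorem to this situation. The interactions in the film and its coupling to the substrate may have any strength. The substrate is a lattice Fermi gas of any dimension, either free or with an interaction below a temperature-dependent threshold. At every positive temperature, all equilibrium states are symmetric and correlations of the order parameter decay at least as a power of the distance. Averages in a symmetry-breaking field vanish as a power of the field. The exponents do not depend on the thickness of the substrate. The main tool is a form of Bogoliubov's inequality to which the substrate contributes only a finite stiffness per unit area.

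**Contents.** 1. Introduction. 2. Films on a Metallic Substrate. 3. Locality and Equilibrium Identities. 4. Screening by the Substrate. 5. Bogoliubov's Inequality and the Mermin–Wagner Theorem. 6. Broken Symmetries in Metallic Films. 7. Conclusions and Discussions.

## 1. Introduction

Whether a continuous symmetry can be broken depends on the dimension of the system. Bogoliubov's method of quasiaverages [1] makes the question precise. One adds a source of strength $\nu$, passes to infinite volume, and then lets $\nu\to0$. Bogoliubov's inequality bounds the result in terms of the cost of a slow twist of the order parameter. Mermin and Wagner, and Hohenberg, deduced from it the absence of order in two dimensions [2], with a bound of order $|\ln\nu|^{-1/2}$. Kuzemsky [3] has reviewed this circle of ideas and has stressed its importance for ultrathin metallic films.

The theorem has been strengthened in several directions. Fröhlich and Pfister [4] proved it for all equilibrium states. McBryan and Spencer obtained power-law decay of correlations, and Koma and Tasaki did so for the Hubbard model [5]. Chester, Fisher and Mermin treated slabs, and Gelfert and Nolting treated Heisenberg, Hubbard and Kondo-lattice films [6]. These bounds deteriorate with the number of layers and say nothing about a half-space. Feistl, Schraven and Warzel [7] recently gave a general version, in which the relevant dimension is fixed by the volume growth of the whole lattice.

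Conduction electrons cause a separate difficulty, since they generate the long-range RKKY exchange. Bruno [8] studied spin Hamiltonians with oscillating couplings of decay $|x|^{-\alpha}$ and excluded planar ferromagnetism for $\alpha>5/2$. His argument takes the structure factor to be bounded outside a neighbourhood of zero momentum, and the electrons enter only through the effective pair coupling. Loss, Pedrocchi and Leggett [9] kept the electrons and allowed any coupling strength, but their electrons move in one or two dimensions. Cuomo and Zhang [10] studied surface defects in conformal field theory, under assumptions on the renormalization group flow.

None of these results covers a film coupled nonperturbatively to a three-dimensional metal. The obstacle is that a twist over a distance $r$ must also rotate the electrons of the substrate. The double commutator in Bogoliubov's inequality then grows like $r^{d-2}$. A normal metal should have no static stiffness, but the double commutator does not show this.

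The purpose of this paper is to remove that obstacle. We replace each current in the substrate by an equivalent operator which is exponentially small in the distance from the film.

Several tools are taken from earlier work.

- The identity (3.3) is a form of Hastings' quantum belief propagation [11].
- The generators of Section 3.3 are of the type constructed by Chen, Kastoryano and Gilyén and by Ding, Li and Lin [12]. Infinite-volume versions appear in [13].
- Section 4.1 uses the oscillation method of [14]. Mixing of such generators for weakly interacting fermions is known [15]. We prove the spatially weighted form that we need.
- Correcting a current by a Poisson equation goes back to Kipnis and Varadhan [16], and nested shells are familiar from classical proofs of algebraic decay [17].

The new ingredients are the screened identity (4.6) and its use to bound the stiffness of the film.

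## 2. Films on a Metallic Substrate

### 2.1 The Model

Let $\mathbb L$ be any subset of $\mathbb Z^d$, finite or infinite. We use the maximum norm and write $B(x,m)=\{y\in\mathbb L:|y-x|\le m\}$. The **film** is a nonempty set $F\subset\mathbb L$ with at most quadratic growth:
$$|F\cap B(x,m)|\le C_Fm^2\qquad(x\in\mathbb Z^d,\ m\ge1).\tag{2.1}$$
It may be a plane, a slab or a rough surface. Its complement is the **substrate**. We put $D(x)=\operatorname{dist}(x,F)$.

Each site carries $q$ fermion modes, that is, $2q$ self-adjoint Majorana operators with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. In distances, a label $a$ stands for its site. The sites of the film may also carry finite spins. The algebra of a set $S$ is denoted by $\mathfrak A_S$. "Even" and "odd" refer to fermion parity.

The Hamiltonian, including the chemical potential, is $H=\sum_xh_x$. Here $h_x\in\mathfrak A_{B(x,R)}$ is even and self-adjoint, and $\|h_x\|\le J$. For the terms with $D(x)>R$ we assume
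$$h_x=h_x^0+v_x,\qquad\|h_x^0\|\le J_0,\qquad\|v_x\|\le U,\tag{2.2}$$
where $h_x^0\in\mathfrak A_{B(x,R)}$ is self-adjoint and quadratic in the fermions. The terms that touch the film need not be small. Translation invariance is not assumed.

The symmetry is generated by even self-adjoint on-site charges $n_x$, with $\|n_x\|\le1$. For $x\notin F$ the charge is quadratic in the fermions, as particle number and spin are. Let $g_\theta$ be conjugation by $\prod_xe^{i\theta n_x}$. An operator $A$ has **charge** $p$ if $g_\theta(A)=e^{ip\theta}A$, and it is **neutral** if $p=0$. We assume that every $h_x$ is neutral.

Let $\alpha_t$ be the dynamics and $\delta=i[H,\cdot\,]$ its generator. An equilibrium state is a KMS state at inverse temperature $0<\beta<\infty$ [18]. Gibbs states of finite lattices are included.

### 2.2 Correlations and Quasiaverages

**Theorem 1.** *There is a number $U_0>0$, depending only on $d,q,R,J_0$ and $\beta$, such that the following holds for $U\le U_0$, whatever the values of $J$ and $C_F$. For every $p\ne0$ and $R_A$ there are constants $\eta>0$ and $C$ such that, in every equilibrium state $\omega$,*
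$$|\omega(AA')|\le C\|A\|\,\|A'\|\,r^{-\eta}\qquad(r\ge1).\tag{2.3}$$
*Here $o$ is any site, $A\in\mathfrak A_{B(o,R_A)}$ has charge $p$, and $A'$ is supported outside $B(o,r)$. The operators $A$ and $A'$ are both even or both odd. In particular, $\omega\circ g_\theta=\omega$ on all even observables.*

The constants depend only on $d,q,R,J,J_0,\beta,C_F,p$ and $R_A$. They do not depend on $\mathbb L$. For a free substrate the theorem holds at every positive temperature.

To define quasiaverages, take any even self-adjoint operators $\xi_x\in\mathfrak A_{B(x,R)}$ with $\|\xi_x\|\le1$, and put $H_\nu=H+\nu\sum_x\xi_x$. The source may be uniform, staggered or helical. It may act on the film, on the substrate, or on both.

**Theorem 2.** *Under the same assumptions, let $A$ be even and let $|\nu|\le1$. Every equilibrium state $\omega_\nu$ of $H_\nu$ satisfies*
$$|\omega_\nu(A)|\le C\|A\|\,|\nu|^{\eta/(d+\eta)}.\tag{2.4}$$

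Thus the quasiaverage of every local order parameter is zero. For a connected compact symmetry group, the theorems apply to each one-parameter subgroup.

## 3. Locality and Equilibrium Identities

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on the parameters listed after Theorem 1.

### 3.1 Localized Operators

Let $E_S$ be the trace-preserving conditional expectation onto $\mathfrak A_S$. It is a contraction, and it preserves parity, neutrality and self-adjointness. We write $X=O_x(\lambda)$ if
$$\|X\|\le C\lambda,\qquad\|X-E_{B(x,m)}X\|\le C\lambda e^{-cm}\quad(m\ge0).$$
Such an operator is a sum of pieces $X_m\in\mathfrak A_{B(x,m)}$ with $\|X_m\|\le C\lambda e^{-cm}$. The pieces are neutral if $X$ is.

We use the Lieb–Robinson bound for spins and fermions [19] in the following form. Let $H'$ be another bounded even Hamiltonian of range $R$, with $h'_y=h_y$ for $y\in B(x,m')$. Then, for $X\in\mathfrak A_{B(x,m)}$ and $m'\ge m$,
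$$\|\alpha_tX-\alpha_t'X\|\le C\|X\|(1+m)^{2d}e^{C|t|-c(m'-m)}.$$
This bound and the definition give three rules.

* **(L1)** Let $X=O_x(\lambda)$ and $Z=O_y(\lambda')$ have definite parity. Their commutator, or their anticommutator if both are odd, is $O_x(\lambda\lambda'e^{-c|x-y|})$. If $x=y$, their product is $O_x(\lambda\lambda')$.
* **(L2)** If $X=O_x(1)$ and $\|X\|\le C\epsilon$ with $\epsilon\le1$, then $X=O_x(\sqrt\epsilon)$.
* **(L3)** Let $X=O_x(\lambda)$ and $\int e^{c|t|}|k(t)|\,dt<\infty$. Then $\delta X$ and $\int k(t)\alpha_t(X)\,dt$ are $O_x(\lambda)$. If the terms $h_y$ are changed only for $y\notin B(x,m)$, both operators change by at most $C\lambda e^{-cm}$.

For (L3) one splits the time integral at a small multiple of $m$.

Let $\varphi$ be bounded and analytic in a strip around the real axis. By the Paley–Wiener theorem,
$$\frac{\varphi(E)-\varphi(0)}{E}=\int k(t)e^{itE}dt$$
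with a kernel $k$ as in (L3). We define
$$\varphi[X]=\varphi(0)X-i\int k(t)\,\alpha_t(\delta X)\,dt.\tag{3.1}$$
This is the function $\varphi$ of the map $[H,\cdot\,]$, applied to $X$. It commutes with $g_\theta$. Moreover, $\varphi[X]^*=\varphi^\sharp[X^*]$, where $\varphi^\sharp(E)=\overline{\varphi(-E)}$. We need three functions:
$$\varphi_1=-i\tanh\frac{\beta E}2,\qquad\varphi_2=(1+e^{\beta E})^{-1/2},\qquad\varphi_3=\frac i2\tanh\frac{\beta E}4.$$
Both $\varphi_1$ and $\varphi_3$ preserve self-adjointness.

### 3.2 The Ward Identity

In the GNS representation of $\omega$, with cyclic vector $\Omega$, write $\alpha_t(X)\Omega=e^{it\mathsf K}X\Omega$. Then $\varphi[X]\Omega=\varphi(\mathsf K)X\Omega$. The KMS condition gives
$$\mathcal Je^{-\beta\mathsf K/2}X\Omega=X^*\Omega,$$
where the modular conjugation $\mathcal J$ maps the algebra into its commutant [18, Sec. 5.3].

For self-adjoint $Z$, let $\mu_Z$ be the spectral measure of $\mathsf K$ between the vectors $Z\Omega$ and $X\Omega$. Then
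$$\omega(ZX)=\int d\mu_Z,\qquad\omega(XZ)=\int e^{-\beta E}d\mu_Z.\tag{3.2}$$

Let $f$ be a real function of finite support, and put $Q=\sum_xf(x)n_x$. Since $\overline{\varphi_1(E)}(1+e^{-\beta E})=i(1-e^{-\beta E})$, equation (3.2) gives, for every $X$,
$$\omega(i[Q,X])=\omega(\{\varphi_1[Q],X\}).\tag{3.3}$$

Inserting $\delta Q=\sum_xi[h_x,Q]$ in (3.1), we write $\varphi_1[Q]=\sum_x\ell_x$. Each current $\ell_x$ is even, neutral and self-adjoint. Because $h_x$ is neutral, $[h_x,Q]$ involves only differences of $f$. Hence
$$\ell_x=O_x\Big(\max_{y\in B(x,R)}|f(y)-f(x)|\Big).\tag{3.4}$$

### 3.3 Stationary Generators

For each Majorana label $a$ in the substrate, put
$$V_a=\varphi_2[\gamma_a],\qquad W_a=V_a^*V_a,\qquad G_a=\varphi_3[W_a].$$
All three operators are $O_a(1)$. The first is odd, and the other two are even and self-adjoint. Define
$$\begin{aligned}\mathcal L_aX&=V_a^*XV_a-\tfrac12\{W_a,X\}+i[G_a,X]\\&=\tfrac12V_a^*[X,V_a]+\tfrac12[V_a^*,X]V_a+i[G_a,X].\end{aligned}\tag{3.5}$$
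The map $g_\theta$ rotates the Majoranas of a substrate site by an orthogonal matrix. Therefore the sum of $\mathcal L_a$ over one site commutes with $g_\theta$.

**Lemma 1.** *In every equilibrium state, $\omega(\mathcal L_aX)=0$ for all $X$.*

*Proof.* Drop the label $a$. Since $e^{-\beta E/2}\varphi_2(-E)=\varphi_2(E)$, we have $\mathcal JV\Omega=e^{-\beta\mathsf K/2}V^*\Omega=V\Omega$. Thus the element $V'=\mathcal JV\mathcal J$ of the commutant satisfies $V'\Omega=V\Omega$. It follows that
$$\omega(V^*XV)=\langle V'^*V'\Omega,X\Omega\rangle=\langle\mathcal JW\Omega,X\Omega\rangle=\int e^{-\beta E/2}d\mu_W.$$
By (3.2), $\omega(\mathcal LX)$ is the integral against $\mu_W$ of
$$e^{-\beta E/2}\Big(1-\cosh\frac{\beta E}2+\tanh\frac{\beta E}4\,\sinh\frac{\beta E}2\Big).$$
This function vanishes identically. ∎

These generators are auxiliary objects. No dissipation is added to the physical system.

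## 4. Screening by the Substrate

### 4.1 The Poisson Equation

Let $\Lambda$ be a finite set disjoint from $F$, and let $H^\Lambda$ be the sum of the terms $h_x$ with $B(x,R)\subset\Lambda$. Construct the generators $\mathcal L_a^\Lambda$ from $H^\Lambda$, and put $\mathcal L^\Lambda=\sum_{a\in\Lambda}\mathcal L_a^\Lambda$. The following lemma is the only place where $U$ must be small.

**Lemma 2.** *There is $U_0>0$, depending only on $d,q,R,J_0,\beta$, with the following property for $U\le U_0$. Let $S\subset\Lambda$, and let $X\in\mathfrak A_S$ be even, neutral and self-adjoint. Then there is an even, neutral, self-adjoint $Y\in\mathfrak A_\Lambda$ such that $X+\mathcal L^\Lambda Y$ is a scalar, and*
$$\|Y\|\le C|\Lambda|\,\|X\|,\qquad\|[\gamma_b,Y]\|\le C\|X\|e^{-c\operatorname{dist}(b,S)}.\tag{4.1}$$

*Proof.* We work in $\mathfrak A_\Lambda$, omit the superscript, and take $U\le\min(1,J_0)$. The constants in this proof do not depend on the film.

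*Step 1: control by commutators.* The maps $P_eX=\frac12(X+\gamma_eX\gamma_e)$ are commuting contractions, and $\|X-P_eX\|=\frac12\|[\gamma_e,X]\|$. Applying all $P_e$ in a region produces an operator that commutes with the algebra of that region. Applying all $P_e$ in $\Lambda$ produces the normalized trace. Hence, for $Z=O_a(\lambda)$,
$$\begin{aligned}\|X-\operatorname{tr}X\|&\le\sum_e\|[\gamma_e,X]\|,\\ \|[Z,X]\|&\le C\lambda\sum_ee^{-c|a-e|}\|[\gamma_e,X]\|.\end{aligned}\tag{4.2}$$

*Step 2: a commutation formula.* Put $\zeta=\{\gamma_b,V_a\}$ and
$$\mathcal L_a^-Z=-V_a^*ZV_a-\tfrac12\{W_a,Z\}+i[G_a,Z].$$
Moving $\gamma_b$ through $V_a$ and $V_a^*$ gives
$$[\gamma_b,\mathcal L_aX]=\mathcal L_a^-[\gamma_b,X]+\mathcal R_{ab}X,$$
where
$$\begin{aligned}\mathcal R_{ab}X={}&\tfrac12\big([\zeta^*,X]V_a+V_a^*[\zeta,X]-\zeta^*[V_a,X]-[V_a^*,X]\zeta\big)\\&+i[[\gamma_b,G_a],X].\end{aligned}$$
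The operator $\mathcal L^-=\sum_a\mathcal L_a^-$ generates contractions. Indeed, adjoin a qubit and consider the Lindblad generator with jumps $V_a\otimes\sigma^3$ and Hamiltonian $\sum_aG_a\otimes1$. It maps $Z\otimes\sigma^1$ to $(\mathcal L^-Z)\otimes\sigma^1$.

*Step 3: the free gas.* A superscript $0$ will mean that all $v_x$ are set to zero. We have $[H^0,\gamma_a]=\sum_e\mathsf h_{ae}\gamma_e$, with $\mathsf h$ Hermitian and antisymmetric. Thus
$$V_a^0=\sum_e\Gamma_{ae}\gamma_e,\qquad\Gamma=\varphi_2(\mathsf h),\qquad\zeta^0=2\Gamma_{ab}.$$
The operator $\sum_aW_a^0=\sum_{e,e'}(\Gamma^2)_{ee'}\gamma_e\gamma_{e'}$ commutes with $H^0$, so $\sum_aG_a^0=0$. Also,
$$\Gamma^2+(\Gamma^2)^{\mathsf T}=(1+e^{\beta\mathsf h})^{-1}+(1+e^{-\beta\mathsf h})^{-1}=1.$$
Consequently,
$$\sum_a\mathcal R_{ab}^0X=-\sum_e\big(\Gamma^2+(\Gamma^2)^{\mathsf T}\big)_{be}[\gamma_e,X]=-[\gamma_b,X].$$

*Step 4: the interaction.* Let $Z=O_a(1)$. Then $(\delta-\delta^0)Z=O_a(U)$, and Duhamel's formula with the Lieb–Robinson bound gives
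$$\|\alpha_tZ-\alpha_t^0Z\|\le CU(1+|t|)^{d+1}.$$
By (3.1), (L2) and (L3), both $V_a-V_a^0$ and $G_a-G_a^0$ are $O_a(\sqrt U)$.

By (L1), $\zeta=O_a(e^{-c|a-b|})$, while $\zeta-\zeta^0$ and $[\gamma_b,G_a-G_a^0]$ are $O_a(\sqrt Ue^{-c|a-b|})$. Every term of $\mathcal R_{ab}X$ contains a commutator with $X$. Therefore (4.2) yields
$$\Big\|\sum_a\mathcal R_{ab}X+[\gamma_b,X]\Big\|\le C\sqrt U\sum_ee^{-c|b-e|}\|[\gamma_e,X]\|.\tag{4.3}$$

*Step 5: decay in time.* Put $X_t=e^{t\mathcal L}X$. By Step 2, $[\gamma_b,X_t]$ evolves under $\mathcal L^--1$, with an inhomogeneous term bounded by (4.3). With $c$ as in (4.3), define
$$\Phi(t)=\max_be^{(c/2)\operatorname{dist}(b,S)}\|[\gamma_b,X_t]\|.$$
Since $X$ is even, $\Phi(0)\le2\|X\|$. Duhamel's formula gives
$$\Phi(t)\le e^{-t}\Phi(0)+C'\sqrt U\int_0^te^{-(t-t')}\Phi(t')\,dt'.$$
Choose $U_0$ so that $C'\sqrt{U_0}\le\frac12$. By Gronwall's lemma, $\Phi(t)\le2\|X\|e^{-t/2}$.

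Now take $Y=\int_0^\infty(X_t-\operatorname{tr}X_t)\,dt$. The bounds (4.1) follow from the estimate on $\Phi$ and from (4.2). Furthermore, $\mathcal LY=\lim_{t\to\infty}X_t-X$, and the limit is a scalar. The semigroup preserves parity, neutrality and self-adjointness, so $Y$ has the stated properties. ∎

### 4.2 Screened Currents

Fix a cutoff length $s\ge1$ and put
$$\rho_x=\big\lfloor\tfrac12\min(D(x),s)\big\rfloor.$$
Suppose that $\ell_x=O_x(w_x)$.

If $\rho_x\ge8(R+1)$, let $\Lambda_x=B(x,\rho_x)$. This ball is disjoint from $F$. Let $Y_x$ be given by Lemma 2 for the operator $E_{B(x,\rho_x/2)}\ell_x$. If $\rho_x$ is smaller, put $\Lambda_x=\emptyset$ and $Y_x=0$.

Using the generators of the **full** Hamiltonian, define
$$\mathcal M_x=\sum_{a\in\Lambda_x}\mathcal L_a,\qquad\tilde\ell_x=\ell_x+\mathcal M_xY_x.$$
The operator $\tilde\ell_x$ is even, neutral and self-adjoint.

**Lemma 3.** *There is a scalar $\bar\ell_x$ such that*
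$$\tilde\ell_x-\bar\ell_x=O_x(w_xe^{-c\rho_x}).\tag{4.4}$$

*Proof.* There is nothing to prove if $\Lambda_x$ is empty. Otherwise omit the index $x$, and let $\bar\ell$ be the scalar of Lemma 2. Then
$$\tilde\ell-\bar\ell=(\ell-E_{B(x,\rho/2)}\ell)+\sum_{a\in\Lambda}(\mathcal L_a-\mathcal L_a^\Lambda)Y.$$
The first term has norm at most $Cwe^{-c\rho}$.

If $|a-x|\le3\rho/4$, then $H$ and $H^\Lambda$ agree on $B(a,\rho/8)$. By (L2) and (L3), the operators $V_a$ and $G_a$ built from the two Hamiltonians differ by at most $Ce^{-c\rho}$. Also, $\|Y\|\le Cw\rho^d$.

If $|a-x|>3\rho/4$, apply to $Y$ the maps $P_e$ with $e\in\Lambda\cap B(a,\rho/8)$. By (4.1), this changes $Y$ by at most $Cwe^{-c\rho}$. The result is even and is supported outside $B(a,\rho/8)$. The second form of (3.5) then bounds both $\mathcal L_aY$ and $\mathcal L_a^\Lambda Y$ by $Cwe^{-c\rho}$.

Summing over $a$ gives $\|\tilde\ell-\bar\ell\|\le Cwe^{-c\rho}$. For $m\ge2\rho$, the operator $\tilde\ell$ lies within $Cw\rho^{2d}e^{-c(m-\rho)}$ of $\mathfrak A_{B(x,m)}$. These two estimates imply (4.4), with a smaller $c$. ∎

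The change from $\ell_x$ to $\tilde\ell_x$ is compensated exactly by the map
$$\begin{aligned}\mathcal D_xX&=\mathcal M_x\{Y_x,X\}-\{\mathcal M_xY_x,X\}\\&=\sum_{a\in\Lambda_x}\Big(\{Y_x,\mathcal L_aX\}+[V_a^*,Y_x][X,V_a]+[V_a^*,X][Y_x,V_a]\Big).\end{aligned}\tag{4.5}$$
Indeed, Lemma 1 gives $\omega(\mathcal D_xX)=-\omega(\{\mathcal M_xY_x,X\})$. Put $\tilde L=\sum_x\tilde\ell_x$ and $\mathcal D=\sum_x\mathcal D_x$. Then (3.3) becomes
$$\boxed{\ \omega(i[Q,X])=\omega(\{\tilde L,X\})+\omega(\mathcal DX)\ }\tag{4.6}$$
for every $X$. Up to a scalar, the terms of $\tilde L$ are concentrated near the film. The map $\mathcal D$ acts on $X$ only through commutators.

## 5. Bogoliubov's Inequality and the Mermin–Wagner Theorem

### 5.1 Finite Stiffness

Fix $\kappa\ge4$. Let $r$ be large, depending on $\kappa$, and put $s=r^{1/4}$. We write $\epsilon_r$ for any quantity bounded by $Cr^Ce^{-cs}$. The constants in this subsection do not depend on $\kappa$.

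Take a radius $r_0$ with $\sqrt r\le r_0\le r/(4\kappa)$. Let $f=1$ for $|x-o|\le r_0$ and $f=0$ for $|x-o|\ge\kappa r_0$. Between these radii, let
$$f(x)=\frac{\ln(\kappa r_0/|x-o|)}{\ln\kappa}.$$
Define two shells,
$$\Sigma=\{r_0-R\le|x-o|\le\kappa r_0+R\},\qquad\Sigma^+=\{r_0/2<|x-o|\le2\kappa r_0\}.$$
The currents $\ell_x$ vanish outside $\Sigma$. For $x\in\Sigma$, put $w_x=(|x-o|\ln\kappa)^{-1}$. For all $x,z\in\Sigma$ and all $y$,
$$|f(y)-f(x)|\le w_x(1+|x-y|)^2,\qquad w_z\le w_x(1+|x-z|).\tag{5.1}$$
In particular, $\ell_x=O_x(w_x)$ by (3.4).

**Lemma 4.** *There are even operators $L,M\in\mathfrak A_{\Sigma^+}$, with $L$ neutral and self-adjoint, such that*
$$\|L\|\le r^C,\qquad\|M\|\le C_1/\ln\kappa.$$
*For every even $X$ supported outside $\Sigma^+$,*
$$|\omega(i[Q,X])-2\omega(LX)|\le\epsilon_r\|X\|.\tag{5.2}$$
*If also $[Q,X]=0$, then*
$$|2\omega(L^2X)-\omega(MX)|\le\epsilon_r\|X\|.\tag{5.3}$$

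*Proof.* We first estimate $i[Q,\tilde L]-\mathcal D\tilde L$.

Split $\tilde\ell_x-\bar\ell_x$ into neutral pieces supported in the balls $B(x,m)$. In the commutator of $Q$ with such a piece, $f$ may be replaced by $f-f(x)$. Thus (4.4) and (5.1) give
$$\|[Q,\tilde\ell_x]\|\le Cw_x^2e^{-c\rho_x}.$$

Next, (4.1), (4.4), (4.5) and (L1) give
$$\|\mathcal D_x\tilde\ell_z\|\le Cw_xw_z\,\rho_x^d\sum_{a\in\Lambda_x}e^{-c\rho_z-c|a-z|}.$$
For $a\in\Lambda_x$ we have $\min(D(a),s)\ge\rho_x$. Hence
$$\rho_x\le2\rho_z+2+|a-z|,\qquad|x-z|\le\rho_x+|a-z|.$$
The previous bound is therefore at most $Cw_xw_ze^{-c\rho_x-c|x-z|}$, with a smaller $c$. Summing over $z$ with the help of (5.1), and then over $x$, we obtain
$$\|i[Q,\tilde L]-\mathcal D\tilde L\|\le C\sum_{x\in\Sigma}w_x^2e^{-c\rho_x}\le C\sum_{x\in\Sigma}w_x^2e^{-cD(x)}+\epsilon_r.\tag{5.4}$$

The growth condition (2.1) implies
$$\sum_{x\in B(o,m)}e^{-cD(x)}\le\sum_{z\in F}\ \sum_{x\in B(o,m)}e^{-c|x-z|}\le Cm^2.$$
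So each dyadic shell in $\Sigma$ contributes at most $C/(\ln\kappa)^2$ to (5.4). There are at most $C\ln\kappa$ such shells. For large $r$, the right side of (5.4) is at most $C_1/\ln\kappa$.

Now set
$$L=E_{\Sigma^+}\tilde L,\qquad M=E_{\Sigma^+}\big(i[Q,\tilde L]-\mathcal D\tilde L\big).$$
The norms of $Q$, $\tilde L$ and $\mathcal D$ are at most $r^C$. Every ball $\Lambda_x$, and the set $\Sigma$ itself, is at distance at least $s$ from the complement of $\Sigma^+$. It follows that
$$\|L-\tilde L\|\le\epsilon_r,\qquad\|i[Q,L]-\mathcal DL-M\|\le\epsilon_r.$$

An even $X$ supported outside $\Sigma^+$ commutes exactly with $L$ and with every $Y_x$. It commutes up to $\epsilon_r\|X\|$ with the operators $V_a,V_a^*,G_a$ that occur in $\mathcal D$. By (4.5),
$$\|\mathcal DX\|\le\epsilon_r\|X\|,\qquad\|\mathcal D(LX)-(\mathcal DL)X\|\le\epsilon_r\|X\|.$$
Applying (4.6) to $X$ gives (5.2). Applying it to $LX$ gives (5.3). ∎

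Take $X=1$ in (5.3) and apply the Schwarz inequality to (5.2). Up to an error $\epsilon_r\|X\|^2$, this gives
$$|\omega([Q,X])|^2\le2\|M\|\,\omega(X^*X).$$
This is Bogoliubov's inequality with $M$ in place of the double commutator. The bound $C_1/\ln\kappa$ is the one that holds in a purely two-dimensional system.

### 5.2 Power-Law Decay of Correlations

We prove Theorem 1. Let $\|A\|=\|A'\|=1$, and fix $\kappa$ by
$$\ln\kappa=2+2e^2C_1/p^2.$$
It suffices to consider large $r$. Put
$$r_j=\sqrt r\,(4\kappa)^{j-1},\qquad j=1,\dots,N,\qquad N=\Big\lfloor\frac{\ln r}{2\ln4\kappa}\Big\rfloor.$$
Lemma 4 with $r_0=r_j$ provides operators $Q_j,L_j,M_j$. The shells $\Sigma_j^+$ are disjoint, and they separate the supports of $A$ and $A'$.

For $i<j$, the profile defining $Q_j$ equals $1$ on $\Sigma_i^+$. Since $L_i$ is neutral, $[Q_j,L_i]=0$. The operators $L_j$ also commute with one another, because they are even and have disjoint supports.

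Put $X_j=AA'L_1\cdots L_{j-1}$. It is even and supported outside $\Sigma_j^+$, and $[Q_j,X_j]=pX_j$. By (5.2),
$$|\omega(X_j)|\le\frac2{|p|}\,|\omega(X_{j+1})|+\epsilon_rr^{CN}.\tag{5.5}$$

Put $\Pi_j=L_1^2\cdots L_j^2$, with $\Pi_0=1$. The operator $\Pi_{j-1}$ is positive and commutes with $Q_j$ and $M_j$. Hence $|\omega(M_j\Pi_{j-1})|\le\|M_j\|\,\omega(\Pi_{j-1})$, and (5.3) gives
$$\omega(\Pi_j)\le\frac{C_1}{2\ln\kappa}\,\omega(\Pi_{j-1})+\epsilon_rr^{CN}.\tag{5.6}$$

The Schwarz inequality gives $|\omega(X_{N+1})|\le\omega(\Pi_N)^{1/2}$. We iterate (5.5) and (5.6), and use $N\le\ln r$:
$$|\omega(AA')|\le\Big(\frac{2C_1}{p^2\ln\kappa}\Big)^{N/2}+C\exp\big(C\ln^2r-cr^{1/4}\big).$$
By the choice of $\kappa$, the first term is at most $e^{-N}$. This proves (2.3) with
$$\eta=\frac1{2\ln4\kappa}.$$

Taking $A'=1$ and $r\to\infty$ shows that $\omega(A)=0$ for every even local $A$ of nonzero charge. Every even local operator is a finite sum of even operators of definite charge. Hence $\omega$ is invariant on the even observables. ∎

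### 5.3 Vanishing of Quasiaverages

We prove Theorem 2. It suffices to consider small $\nu\ne0$. Let $r=|\nu|^{-1/(d+\eta)}$ and
$$P=\nu\sum_{x\in B(o,2r)}\xi_x,\qquad\|P\|\le C|\nu|r^d=Cr^{-\eta}.$$
We use Araki's theorem on bounded perturbations of KMS states [18, Sec. 5.4.1]. For $\beta\|P\|\le1$, it provides an equilibrium state $\omega'$ of $H'=H_\nu-P$ with $\|\omega'-\omega_\nu\|\le C\beta\|P\|$.

The identity (3.3) and Lemma 1 do not use the symmetry. They therefore hold for $\omega'$, with operators built from $H'$.

The Hamiltonians $H'$ and $H$ have the same terms in $B(o,2r)$. By (L2) and (L3), the two versions of $\varphi_1[Q]$ differ by at most $Cr^Ce^{-cr}$. The same is true of $V_a$ and $G_a$ for $a\in B(o,r)$. Thus $\omega'$ satisfies (4.6), with the operators built from $H$, up to an error $\epsilon_r\|X\|$.

Sections 5.1 and 5.2 use the equilibrium property only through (4.6), and they allow an error of this size. Therefore $|\omega'(A)|\le C\|A\|r^{-\eta}$. Adding the bound on $\|\omega'-\omega_\nu\|$ gives (2.4). ∎

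## 6. Broken Symmetries in Metallic Films

### 6.1 Magnetism

Let $\mathbb L=\mathbb Z^2\times\{0,1,2,\dots\}$, and let $F$ be the boundary plane. Consider localized spins on the surface of a Hubbard metal:
$$\begin{aligned}H={}&\sum_{x,y,\sigma}t_{xy}a^\dagger_{x\sigma}a_{y\sigma}+u\sum_xa^\dagger_{x\uparrow}a_{x\uparrow}a^\dagger_{x\downarrow}a_{x\downarrow}\\&+J_K\sum_{x\in F}\vec S_x\cdot\vec s_x-\sum_{x,y\in F}J_{xy}\,\vec S_x\cdot\vec S_y.\end{aligned}\tag{6.1}$$
Here $\vec s_x$ is the electron spin, and the couplings $t_{xy}$ and $J_{xy}$ are bounded and of finite range.

Take $n_x$ proportional to a component of the total spin at $x$, and take $A$ to be the corresponding raising operator. Applying Theorem 1 to the three axes gives, for $|u|\le U_0$,
$$|\omega(\vec S_o\cdot\vec S_x)|\le C|x-o|^{-\eta}.$$
This holds for every $J_K$, every spin and every filling. For $u=0$ it holds at all positive temperatures.

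Ferromagnetic, antiferromagnetic and helical order are all excluded. No expansion in $J_K$ is made, so the RKKY exchange and all higher multi-spin interactions are included. Spin-singlet pairing terms may be added to the substrate, since they are quadratic and conserve spin.

### 6.2 Superconductivity

Now take $n_x$ proportional to the particle number. Let the film have a finite-range pairing interaction of any strength, such as an attractive Hubbard term. With $A=a_{o\uparrow}a_{o\downarrow}$, the theorems show that the anomalous average vanishes and that pair correlations decay at least as a power.

Coupling a pairing layer to a metal has been proposed as a way to increase its phase stiffness [20]. At fixed temperature and couplings, our exponent $\eta$ is the same for every thickness of the metal. Thus an infinitely thick normal metal still cannot produce long-range order in the layer.

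### 6.3 The Role of the Assumptions

Some restriction on the substrate interaction is necessary. With four Majoranas per site, the operator $S^1=-\frac i2\gamma_2\gamma_3$ and its cyclic permutations in the labels $1,2,3$ form a spin $\frac12$. The quantum XY model on $\mathbb Z^3$ is then of the form (2.2), with a quadratic charge $S^3$. It has long-range order when $\beta U$ is large [21]. The same model, with $F=\mathbb Z^3$, shows that (2.1) cannot be dropped.

For a $U(1)$ symmetry, decay faster than every power is not to be expected in general. The classical plane rotator, for example, has a power-law lower bound at low temperature [22].

## 7. Conclusions and Discussions

We have extended the Mermin–Wagner theorem, together with its power-law refinement, from isolated planes and finite slabs to films coupled to an infinite metal. Bogoliubov's quasiaverages vanish for every source of the form considered, with the explicit estimate (2.4). The reason is expressed by the identity (4.6): the currents of a normal substrate can be replaced by operators concentrated near the film.

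The threshold $U_0$ depends on the temperature, and we have not optimized it or the exponent $\eta$. Weakness of the interaction was used only in Lemma 2, so the theorems hold for any fermionic substrate that satisfies the conclusion of that lemma. Critical substrates, zero temperature, and dipolar or unscreened Coulomb forces are not covered. Our results concern the microscopic model of spins and electrons, and they do not decide Bruno's conjecture [8] on pure spin Hamiltonians with oscillating couplings.
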